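\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Energy of self-similar Euler blowup]
{A short proof of the energy law for locally self-similar Euler blowup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Bronzi and Shvydkoy: if the profile $v$ of a locally self-similar Euler blowup is non-zero and $\int_{|y|\sim L}|v|^p\,dy\lesssim L^\gamma$ for some $p\geq 3$ and $\gamma<p-2$, then $\int_{|y|<L}|v|^2\,dy\sim L^{N-2\alpha}$. The proof needs neither a self-similar pressure nor a bootstrap. It shows that on $[L,\infty)$ the normalized energy varies by a small fraction of its own supremum. As a by-product, the normalized energy converges to a positive limit.
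\end{abstract}

\section{Statement of the result}

Consider a solution $u\in C([0,T),H^s(\R^N))$, with $N\geq 3$ and $s>\frac N2+1$, of the Euler system
\begin{equation}\label{e:euler}
u_t+u\cdot\nabla u+\nabla P=0,\qquad \diver u=0 .
\end{equation}
As usual, $P=R_iR_j(u_iu_j)$, where the $R_j$ are the Riesz transforms and repeated indices are summed. In this class $u(t)$ and $P(t)$ are $C^1$ functions, and $\|u(t)\|_2=\|u_0\|_2$. We call $u$ locally self-similar in $B_{\rho_0}(x_0)$, with profile $v$ and exponent $\alpha>0$, if
\begin{equation}\label{e:ansatz}
u(x,t)=\lambda^{-\alpha}\,v\Big(\frac{x-x_0}{\lambda}\Big),\qquad \lambda=(T-t)^{\frac1{1+\alpha}},
\end{equation}
for $|x-x_0|<\rho_0$ and $t$ close to $T$. Below, $B_L$ is the ball of radius $L$ about the origin. We write $A\lesssim B$ if $A\leq CB$ for all large $L$ with $C$ independent of $L$, and $A\sim B$ if also $B\lesssim A$.

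The quantity of interest is the normalized energy
\[
E(L)=\frac1{L^{N-2\alpha}}\int_{B_L}|v|^2\,dy .
\]
For $0<\rho\leq\rho_0$, a change of variables gives
\begin{equation}\label{e:ball}
\int_{B_\rho(x_0)}|u(x,t)|^2\,dx=\rho^{N-2\alpha}E(\rho/\lambda).
\end{equation}
Taking $\rho=\rho_0$ and using conservation of energy, we get
\begin{equation}\label{e:upper}
E(L)\lesssim 1 .
\end{equation}
The matching lower bound was proved by Bronzi and Shvydkoy \cite[Theorem 1.1]{BS}, following work of Chae and Shvydkoy \cite{CS} on profiles in $L^p$ and of Shvydkoy \cite{Sh} on sublinear profiles. We prove their theorem in the following slightly sharper form.

\begin{theorem}\label{t:main}
Let $u$ be as above and locally self-similar in $B_{\rho_0}(x_0)$, with profile $v\in C^1_{\mathrm{loc}}(\R^N)$ and $0<\alpha<\frac N2$. Assume that
\begin{equation}\label{e:growth}
\int_{L<|y|<2L}|v|^p\,dy\lesssim L^\gamma\qquad\text{for some } p\geq3,\ \gamma<p-2 .
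\end{equation}
If $v\neq0$, then $E(L)$ has a finite positive limit $E_\infty$ as $L\to\infty$. In particular,
\[
L^{N-2\alpha}\lesssim\int_{B_L}|v|^2\,dy\lesssim L^{N-2\alpha}.
\]
\end{theorem}

The proof in \cite{BS} has two parts. First, a pressure profile is constructed on all of $\R^N$, shown to be tempered, and identified with a singular integral of $v\otimes v$ by means of the Liouville theorem. Second, assuming that the lower bound fails, the decay rates of the $L^2$ and $L^3$ averages of $v$ are improved in turn, along a recursion with two regimes, until $v=0$. Xue's related results \cite{X1,X2} use both parts, and a similar bootstrap is used for the generalized SQG equation in \cite{BGM}.

Neither part is needed. The true pressure at a single time close to $T$ can replace the pressure profile. The bootstrap disappears if the assumption $v\neq0$ is used at the start. It bounds $\int_{B_L}|v|^2$ from below, and this makes the estimate for $E'$ linear in $\sup_{[L,\infty)}E$, with a small coefficient. One absorption then ends the proof.

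\begin{remark}[Borrowed ingredients]
The flux balance for the normalized energy and the interpolation of $L^3$ between $L^2$ and $L^p$ come from \cite{CS}. The splitting of the pressure into near and far parts is standard and appears in \cite{CS,Sh,BS}. The smallness of the contribution from outside $B_{\rho_0}(x_0)$ is observed in the proof of \cite[Lemma 2.1]{BS}. A precedent for linearizing by means of a lower bound is the case $\alpha=N/2$ in \cite{CS}, where a pointwise lower bound on $|v|$ is assumed for that purpose. No result of these papers is used below.
\end{remark}

\begin{remark}[Energy concentration]
By \eqref{e:ball}, the energy of $u(t)$ in $B_\rho(x_0)$ tends to exactly $E_\infty\rho^{N-2\alpha}$ as $t\to T$, for every $0<\rho\leq\rho_0$.
\end{remark}

\begin{remark}[Sublinear profiles]
Hypothesis \eqref{e:growth} enters only through inequality \eqref{e:speed}. That inequality is immediate if $|v(y)|\lesssim|y|^\beta$ at infinity with $0<\beta<1$. So the same proof covers this case, which is treated by a second iteration at the end of \cite{BS}.
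\end{remark}

\section{Elimination of pressure}

We use two classical facts about $R_iR_j$ (see \cite[Chapters II and III]{St}). It is bounded on $L^{3/2}(\R^N)$, and for $f\in L^2(\R^N)$ and a.e.\ $y$ outside the support of $f$,
\begin{equation}\label{e:kernel}
|R_iR_jf(y)|\leq C\int\frac{|f(z)|}{|y-z|^N}\,dz .
\end{equation}
They lead to a bound on the variation of $E$ in terms of $v$ alone.

\begin{lemma}\label{l:var}
There is a constant $C=C(N,\alpha)$ such that for all $L>0$,
\[
\int_L^{2L}|E'(r)|\,dr\leq\frac{C}{L^{N-2\alpha+1}}
\left(\int_{B_{4L}}|v|^3\,dy+\int_{B_{2L}}|v|\,dy\int_{|z|>4L}\frac{|v|^2}{|z|^N}\,dz\right).
\]
\end{lemma}

\begin{proof}
Fix $L$, take $t$ so close to $T$ that $4L<\rho_0/\lambda$, and rescale the whole solution at that time:
\[
V(y)=\lambda^\alpha u(x_0+\lambda y,t),\qquad Q(y)=\lambda^{2\alpha}P(x_0+\lambda y,t).
\]
Then $V=v$ in $B_{\rho_0/\lambda}$, $\|V\|_2^2=\lambda^{2\alpha-N}\|u_0\|_2^2$, and $Q=R_iR_j(V_iV_j)$.

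\emph{Step 1.} Substituting \eqref{e:ansatz} into \eqref{e:euler}, we find that in $B_{4L}$
\[
\alpha v+y\cdot\nabla v+(1+\alpha)(v\cdot\nabla v+\nabla Q)=0,\qquad\diver v=0 .
\]
The scalar product with $2v$ gives
\[
\diver(|v|^2y)-(N-2\alpha)|v|^2=-(1+\alpha)\diver\big((|v|^2+2Q)v\big).
\]
Integrate over $B_r$, $L<r<2L$. The left side becomes $r^{N-2\alpha+1}E'(r)$, so
\[
r^{N-2\alpha+1}|E'(r)|\leq(1+\alpha)\int_{|y|=r}\big(|v|^3+2|Q||v|\big)\,dS .
\]
Hence
\begin{equation}\label{e:flux}
\int_L^{2L}|E'(r)|\,dr\leq\frac{1+\alpha}{L^{N-2\alpha+1}}\int_{B_{2L}}\big(|v|^3+2|Q||v|\big)\,dy .
\end{equation}

\emph{Step 2.} Write $Q=Q_1+Q_2$, where $Q_1=R_iR_j(\mathbf 1_{B_{4L}}v_iv_j)$. By H\"older's inequality and the $L^{3/2}$ bound,
\[
\int_{B_{2L}}|Q_1||v|\,dy\leq\|Q_1\|_{3/2}\|v\|_{L^3(B_{2L})}\leq C\int_{B_{4L}}|v|^3\,dy .
\]
For $y\in B_{2L}$ and $|z|>4L$ we have $|y-z|\geq|z|/2$. We apply \eqref{e:kernel}, using $V=v$ where $|z|<\rho_0/\lambda$ and the value of $\|V\|_2$ elsewhere:
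\[
|Q_2(y)|\leq C\int_{|z|>4L}\frac{|V|^2}{|z|^N}\,dz
\leq C\int_{|z|>4L}\frac{|v|^2}{|z|^N}\,dz+C\lambda^{2\alpha}\rho_0^{-N}\|u_0\|_2^2 .
\]
Insert these two bounds into \eqref{e:flux}. The resulting inequality depends on $t$ only through $\lambda^{2\alpha}$, which tends to $0$ as $t\to T$. This proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

Let $v\neq0$, so that $\int_{B_L}|v|^2\,dy\gtrsim1$. Increasing $\gamma$ if necessary, we may assume that $\beta=\gamma/(p-2)$ lies in $(0,1)$. Summing \eqref{e:growth} over dyadic shells then gives $\int_{B_L}|v|^p\,dy\lesssim L^\gamma$. Since $p-2\geq1$, Jensen's inequality for the probability measure on $B_L$ proportional to $|v|^2\,dy$ yields
\begin{equation}\label{e:speed}
\frac{\int_{B_L}|v|^3\,dy}{\int_{B_L}|v|^2\,dy}
\leq\left(\frac{\int_{B_L}|v|^p\,dy}{\int_{B_L}|v|^2\,dy}\right)^{\frac1{p-2}}\lesssim L^\beta .
\end{equation}

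Set $M(L)=\sup_{r\geq L}E(r)$. This function is non-increasing, finite by \eqref{e:upper}, and positive because $v\neq0$. We bound the three integrals in Lemma~\ref{l:var} by \eqref{e:speed}, by Cauchy--Schwarz with \eqref{e:upper}, and by a dyadic decomposition, respectively:
\begin{gather*}
\int_{B_{4L}}|v|^3\,dy\lesssim L^{N-2\alpha+\beta}M(L),\qquad
\int_{B_{2L}}|v|\,dy\lesssim L^{N-\alpha},\\
\int_{|z|>4L}\frac{|v|^2}{|z|^N}\,dz\lesssim\sum_{k\geq3}(2^kL)^{-2\alpha}E(2^kL)\lesssim L^{-2\alpha}M(L).
\end{gather*}
The lemma now gives
\[
\int_L^{2L}|E'(r)|\,dr\lesssim\big(L^{\beta-1}+L^{-1-\alpha}\big)M(L)\lesssim L^{\beta-1}M(L).
\]
Add these inequalities at the scales $L,2L,4L,\dots$. Since $\beta<1$ and $M$ is non-increasing, we obtain for all large $L$
\[
\int_L^\infty|E'(r)|\,dr\leq CL^{\beta-1}M(L).
\]
Fix such an $L$ with $CL^{\beta-1}\leq\frac12$. Then $E$ has a finite limit at infinity, and its oscillation on $[L,\infty)$ is at most half of its supremum there. Therefore
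\[
E(r)\geq\tfrac12M(L)>0\qquad\text{for all } r\geq L,
\]
and the theorem is proved. \qed

\medskip

We close by noting that $L^\gamma$ in \eqref{e:growth} can be replaced by $o(L^{p-2})$. In that case $\int_{B_L}|v|^p\,dy=o(L^{p-2})$, and with $\theta=\frac{p-3}{p-2}$ H\"older's inequality gives
\[
\int_{B_{4L}}|v|^3\,dy\leq o(L)\big(L^{N-2\alpha}M(L)\big)^\theta .
\]
Use this as the first of the three bounds above. As $(N-2\alpha)(1-\theta)>0$, the sum over dyadic scales still converges, and
\[
\int_L^\infty|E'(r)|\,dr\leq\Big(o(1)\big(L^{N-2\alpha}M(L)\big)^{\theta-1}+CL^{-1-\alpha}\Big)M(L).
\]
The coefficient of $M(L)$ tends to $0$ because $L^{N-2\alpha}M(L)\geq\int_{B_L}|v|^2\,dy\gtrsim1$, and the proof ends as before.

\end{document}
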